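\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\zi}{z_{IR}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Dropping Holographic Meson Masses in a Causal Dense Medium with Chiral Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the hard wall model with the backreaction of the chiral condensate and the quark density. The geometries with zero mass parameter, on which the $\rho$-meson mass is known to rise with the density, are shown to violate causality. If instead the wall obeys the null energy condition, we prove that every vector meson is lighter than in pure AdS with the same cutoff. This holds to all orders in the backreaction, for any density, quark mass and condensate. At first order we obtain the vector masses, the pion mass and velocity, and the dissociation length of heavy quarkonium in closed form. These formulas reproduce the known numerical results at zero mass parameter. On physical backgrounds they reverse the density dependence of both the $\rho$-meson mass and the dissociation length.
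\end{abstract}

\tableofcontents

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns the hadron spectrum of a strongly coupled gauge theory into an eigenvalue problem in five dimensions. In the hard wall model \cite{EKSS,DP} the space ends at $z=\zi$. The vector meson masses are then $j_n/\zi$, where $j_n$ is the $n$-th zero of the Bessel function $J_0$.

A dense medium and a chiral condensate both deform this space. The confined phase at finite density is usually described by thermal charged AdS (tcAdS), the Reissner--Nordstr\"om AdS solution with mass parameter $M=0$ \cite{LPSin}. On tcAdS the meson masses rise with the density \cite{Jo}, and the same was recently found for the vector mesons with a Gauss--Bonnet term \cite{SS}. The backreaction of the condensate was studied in \cite{LPS}. Park, Lee and Shin \cite{PLS} included both effects numerically, again at $M=0$. They found that the $\rho$-meson mass and the dissociation length of heavy quarkonium increase with the density, that the $a_1$-meson mass decreases, and that the pion mass has a minimum.

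Nonzero $M$ has also been considered. Ghoroku and Yahiro \cite{GY} studied mesons numerically on neutral AdS--Schwarzschild with the horizon behind the wall. Singh and Yogendran \cite{SY} kept $M$ in the charged solution and fixed it by phenomenological conditions at the wall to obtain a phase diagram. Dropping masses were found in a different, top-down model in \cite{JRSS}. The relation between energy conditions and the bulk speed of light is familiar from brane worlds \cite{CEG,CV,Gubser}, and boundary causality has been used to select admissible geometries, for example in \cite{Bak}.

In this paper we apply these two criteria to the full Einstein--Maxwell--scalar system of \cite{PLS}. Every charged solution with $M=0$ turns out to be acausal. The null energy condition on the wall requires $M>0$ and leads to two exact inequalities for the metric, (\ref{ineq}). They give our main result,
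\begin{equation}
m_n<\frac{j_n}{\zi}\qquad (n=1,2,\dots),
\end{equation}
with explicit improvements (\ref{main}) and (\ref{main1}). No expansion is made, and no relation between the condensate and the density is assumed. To our knowledge the inequalities and the bound are new. We then compute the observables of \cite{PLS} to first order in the backreaction for general $M$. As in \cite{PLS}, the wall is held at a fixed Fefferman--Graham coordinate. All numbers below are evaluations of closed formulas or come from the tables of \cite{PLS}.

Section 2 treats the background and proves the metric inequalities. Sections 3 and 4 treat the mesons with zero and nonzero quark mass. Section 5 contains a summary and the limitations of the results.

\section{Admissible asymptotic AdS backgrounds}

With unit AdS radius, the background action and the ansatz are \cite{PLS}
\begin{gather}
\mathcal S=\int d^5x\sqrt{-\det G_{MN}}\left\{\frac{\mathcal R+12}{2\kappa^2}
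-\frac14\left[(\partial\phi)^2-3\phi^2\right]-\frac{1}{4g^2}F_{MN}F^{MN}\right\},\\
ds^2=\frac{-F(z)dt^2+G(z)d\vec x^{\,2}+dz^2}{z^2},\qquad \phi=\phi(z),\qquad A=A_0(z)dt .
\end{gather}
We consider solutions with $F$ and $G$ smooth and positive on $0<z\le\zi$. Near the boundary $F,G=1+O(z^2)$ and
\begin{equation}
\frac FG=1-4Mz^4+\cdots,\qquad \phi=m_qz+\sigma z^3+\cdots,\qquad A_0=\mu-Qz^2+\cdots .
\end{equation}
For $m_q\neq0$, $\phi$ also contains a term $\frac16\kappa^2m_q^3z^3\ln z$. The conserved charge density is $n_q=2Q/g^2$, and we write $q=\kappa^2Q^2/g^2$.

Let $a=\sqrt F/z$ and $b=\sqrt G/z$, and let a dot denote $z\partial_z$. The Maxwell equation and the Einstein equations contracted with null vectors along $z$ and along $x$ are
\begin{equation}
\frac{b^3}{a}\dot A_0=-2Q,\qquad
\frac{\ddot b}{b}-\frac{\dot a\dot b}{ab}=-\frac{\kappa^2}{6}\dot\phi^2,\qquad
\dot\W=-4q\frac{a}{b^3},\qquad
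\W\equiv ab^3\Big(\frac{\dot b}{b}-\frac{\dot a}{a}\Big).
\label{eom}
\end{equation}
The scalar potential does not appear in them. Define
\begin{equation}
h=\frac FG,\qquad u=\frac{z}{\sqrt G},\qquad \frac{dy}{y}=\sqrt h\,\frac{dz}{z},
\label{vars}
\end{equation}
with $y/z\to1$ at the boundary. Here $\sqrt h$ is the speed of light along $\vec x$ at depth $z$. In these variables (\ref{eom}) reads
\begin{equation}
(y\partial_y)^2\ln u=\frac{\kappa^2}{6}(y\partial_y\phi)^2,\qquad
y\partial_yh=-2u^4\W,\qquad
y\partial_y\W=-4qu^2,\qquad
y\partial_yA_0=-2Qu^2 .
\label{red}
\end{equation}
By the first equation $\ln(u/y)$ is convex in $\ln y$. It vanishes at the boundary together with its $\ln y$ derivative, so
\begin{equation}
u/y\ge1\quad\text{and}\quad u/y\ \text{is nondecreasing}.
\label{uy}
\end{equation}
This is all that the exact bounds will need from the scalar field. The last two equations give the standard radial first integral
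\begin{equation}
\W(z)=8M-\kappa^2n_q\,[\mu-A_0(z)] .
\label{first}
\end{equation}

Suppose that $Q\ne0$ and $M\le0$. Since $\W(0)=8M$ and $\W$ strictly decreases, $\W<0$ in the bulk, and therefore $h>1$. A light signal can go radially to a depth $z_1$, travel a distance $L$ there, and return to the boundary in the time
\begin{equation}
2\int_0^{z_1}\frac{dz}{\sqrt F}+\frac{L}{\sqrt{h(z_1)}} .
\end{equation}
This is less than $L$ when $L$ is large. Hence \emph{every charged solution with $M\le0$ violates boundary causality}, whatever $m_q$, $\sigma$ and $\zi$ are. This includes tcAdS and the geometries of \cite{PLS}.

The origin of the problem is the wall, which carries the charge. Let $\epsilon_w$ and $p_w$ be its energy density and pressure. We contract the junction condition $K_{\mu\nu}-K\gamma_{\mu\nu}=\kappa^2T^{w}_{\mu\nu}$ \cite{Israel,Takayanagi}, with outward normal $z\partial_z$, with a null vector tangent to the wall. The tension and any scalar potential on the wall drop out, and we get
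\begin{equation}
\W(\zi)=\kappa^2ab^3(\epsilon_w+p_w).
\end{equation}
We call a background \emph{admissible} if the wall obeys the null energy condition $\epsilon_w+p_w\geq 0$, that is,
\begin{equation}
\W(\zi)\ge0 .
\label{nec}
\end{equation}
Then $\W\ge0$ everywhere, $h$ is nonincreasing, and $Q\neq0$ implies $M>0$.

For cold matter in equilibrium, $\epsilon_w+p_w$ is the local chemical potential $A_0/a$ times the local density $n_q/b^3$. Equation (\ref{first}) then gives
\begin{equation}
8M=\kappa^2\mu\,n_q .
\label{euler}
\end{equation}
This is the Euler relation, since the boundary stress tensor \cite{dHSS} has $\epsilon+p=8M/\kappa^2$. Setting $M=0$ thus omits the enthalpy of the medium. Our bounds use only (\ref{nec}). As an example, for $\phi=0$ we have $u=y$ and $h=1-4My^4+\frac23qy^6$, and (\ref{nec}) is $4M\ge qy_{IR}^2$.

We now bound the metric of an admissible background in three steps. Fix any point $y_1\le y_{IR}$, with Fefferman--Graham coordinate $z_1$, and set
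\begin{equation}
w=\frac{y^2}{y_1^2},\qquad P(w)=3w^2-2w^3,\qquad \gamma=1-h(y_1)\in[0,1).
\end{equation}

First we compare $1-h$ with $P$, which increases from $0$ to $1$ on $0\le w\le1$. From (\ref{red}),
\begin{equation}
-\frac{dh}{dP}=\frac{y_1^4}{6}\Big(\frac uy\Big)^4\frac{\W}{1-w}
=\frac{y_1^4}{6}\Big(\frac uy\Big)^4\left[\frac{\W(y_1)}{1-w}
+\frac{2qy_1^2}{1-w}\int_w^1\Big(\frac uy\Big)^2dw'\right].
\end{equation}
The first term in the bracket is nonnegative and nondecreasing in $w$ because $\W(y_1)\ge0$. So is the second, since by (\ref{uy}) it is the average over $[w,1]$ of a nonnegative nondecreasing function. Hence $1-h$ is a convex function of $P$. It vanishes at $P=0$, where its slope is $\frac43My_1^4$, and it equals $\gamma$ at $P=1$. Therefore
\begin{equation}
1-h\le\gamma P(w),\qquad \gamma\ge\tfrac43My_1^4 .
\label{convex}
\end{equation}

Second we compare $z$ with $y$. By (\ref{vars}) and (\ref{convex}),
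\begin{equation}
\ln\frac{z_1}{y_1}\le I(\gamma)\equiv\frac12\int_0^1\left[\frac{1}{\sqrt{1-\gamma P}}-1\right]\frac{dw}{w}.
\end{equation}
Put $s(w)=\sqrt{(1-P)/(1-\gamma P)}$, so that $s(0)=1$ and $s(1)=0$. Using $1-P=(1-w)^2(1+2w)$ and integrating by parts, we find
\begin{equation}
(1-\gamma)I'(\gamma)=-\frac1{12}\int_0^1(3-2w)\sqrt{1+2w}\;\frac{ds}{dw}\,dw
=\frac14+\frac1{12}\int_0^1\frac{(1-w)(1-6w)}{\sqrt{1-\gamma P}}\,dw .
\end{equation}
Write $(1-\gamma P)^{-1/2}=1+PR(w)$. The binomial series shows that $R$ is nonnegative and nondecreasing, so $(1-6w)R(w)\le(1-6w)R(\frac16)$. Since
\begin{equation}
\int_0^1(1-w)(1-6w)\,dw=-\frac12,\qquad \int_0^1(1-w)(1-6w)P\,dw=-\frac7{20},
\end{equation}
we obtain $(1-\gamma)I'\le\frac14-\frac1{24}=\frac5{24}$. With $I(0)=0$ this gives
\begin{equation}
z_1\le y_1\,h(y_1)^{-5/24}.
\label{zy}
\end{equation}

Third we return to $F$ and $G$. The point $y_1$ was arbitrary, so (\ref{uy}), (\ref{convex}) and (\ref{zy}) imply everywhere
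\begin{equation}
G\le\frac{z^2}{y^2}\le h^{-5/12},\qquad
\tfrac43Mz^4\le(1-h)h^{-5/6}\le\frac1h-1 .
\end{equation}
We have proved that \emph{every admissible background satisfies, for $0\le z\le\zi$,}
\begin{equation}
\boxed{\;F^5G^7\le1,\qquad \frac GF\ge H(z)\equiv1+\frac43Mz^4 .\;}
\label{ineq}
\end{equation}
The solution with $\phi=0$ and $\W(\zi)=0$ saturates both inequalities at the wall to first order in $M$. Hence neither the ratio $7/5$ of the exponents nor the coefficient $4/3$ can be increased.

\section{Mesons in the chiral limit}

\subsection{Light meson spectra}

The vector and axial-vector mesons at rest obey \cite{PLS}
\begin{equation}
-\partial_z\Big(\frac{\sqrt{FG}}{z}\partial_zv\Big)+\varepsilon\,\frac{g^2\phi^2\sqrt{FG}}{z^3}\,v
=\frac{m^2}{z}\sqrt{\frac GF}\;v,\qquad v(0)=v'(\zi)=0,
\label{SL}
\end{equation}
with $\varepsilon=0$ and $\varepsilon=1$ respectively. The squared vector masses $m_n^2$ are the min-max values of
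\begin{equation}
\mathcal Q[v]=\int_0^{\zi}\sqrt{FG}\,v'^2\,\frac{dz}{z}\bigg/\int_0^{\zi}\sqrt{\frac GF}\,v^2\,\frac{dz}{z}
\end{equation}
over functions with $v(0)=0$. On an admissible background (\ref{ineq}) gives
\begin{equation}
\sqrt{FG}=\sqrt h\,G\le h^{1/12}\le H^{-1/12},\qquad \sqrt{G/F}\ge H^{1/2}.
\end{equation}
Introduce $\zeta(z)$ by $\zeta^2=\int_0^z2z'H(z')^{1/12}dz'$. The numerator of $\mathcal Q$ is at most $\int(\partial_\zeta v)^2d\zeta/\zeta$. Since $\zeta\ge z$, we have $d\zeta/\zeta=zH^{1/12}dz/\zeta^2\le H^{1/2}dz/z$, so the denominator is at least $\int v^2d\zeta/\zeta$. Thus $\mathcal Q$ is bounded by the pure AdS quotient with the wall at $\zeta(\zi)$. The min-max principle gives, \emph{for every admissible background and every $n$,}
\begin{equation}
\boxed{\;m_n^2\le j_n^2\left[\int_0^{\zi}2z\Big(1+\frac43Mz^4\Big)^{1/12}dz\right]^{-1}\le\frac{j_n^2}{\zi^2}.\;}
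\label{main}
\end{equation}
The last inequality is strict whenever $Q\ne0$, and pure AdS gives equality. We have not used $m_q=0$.

For the $\rho$-meson the bound can be improved. Let $\xi=z/\zi$ and
\begin{equation}
X=M\zi^4,\qquad Y=q\zi^6,\qquad S=\kappa^2\sigma^2\zi^6 .
\end{equation}
For $j=j_n$ define the moments
\begin{equation}
\alpha_p=\frac{2}{J_1(j)^2}\int_0^1\xi^{p+1}J_0(j\xi)^2d\xi,\qquad
\beta_p=\frac{2}{J_1(j)^2}\int_0^1\xi^{p+1}J_1(j\xi)^2d\xi,
\end{equation}
so that $\alpha_0=\beta_0=1$. We multiply the identities $\partial_\xi[\xi^2(J_0^2+J_1^2)]=2\xi J_0^2$ and $\partial_\xi(\xi J_0J_1)=j\xi(J_0^2-J_1^2)$ by $\xi^p$ and integrate. This gives $(p+2)\alpha_p+p\beta_p=2$ and $\beta_p-\alpha_p=p^2\alpha_{p-2}/(2j^2)$, whence
\begin{equation}
\alpha_2=\frac13-\frac{2}{3j^2},\quad
\alpha_4=\frac15-\frac{16\alpha_2}{5j^2},\quad
\alpha_6=\frac17-\frac{54\alpha_4}{7j^2},\quad
\beta_4=\frac15+\frac{24\alpha_2}{5j^2},\quad
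\beta_6=\frac17+\frac{72\alpha_4}{7j^2}.
\end{equation}
Now insert $v=\xi J_1(j_1\xi)$ in $\mathcal Q$. We use $FG\le1$ and the concavity bound $\sqrt H\ge1+\xi^4(\sqrt{1+4X/3}-1)$. The result is
\begin{equation}
m_\rho^2\le\frac{j_1^2/\zi^2}{1+\beta_4\big(\sqrt{1+4X/3}-1\big)},\qquad \beta_4\simeq0.381 .
\label{main1}
\end{equation}

To compare with \cite{PLS} we adopt its parameters, with $Q$ in $\mathrm{GeV}^3$:
\begin{equation}
g^2=4\pi^2,\quad \kappa^2=\frac{\pi^2}{36},\quad \zi^{-1}=0.3227\,\mathrm{GeV},\quad
\sigma=\sigma_0(1-0.35\,Q),\quad \sigma_0=(0.304\,\mathrm{GeV})^3 .
\label{par}
\end{equation}
The linear decrease of $\sigma$ is the relation of \cite{DL} in the normalization of \cite{PLS}. Then $Y=6.150\,Q^2$, $S=0.1916\,(\sigma/\sigma_0)^2$ and $j_1/\zi=0.77604\,\mathrm{GeV}$. The vacuum mass found in \cite{PLS} is $0.77581\,\mathrm{GeV}$. However $\sigma$ depends on the density, an admissible medium can therefore raise $m_\rho$ by at most about $0.23\,\mathrm{MeV}$, and by (\ref{main1}) it lowers $m_\rho$ once $X>2.5\times10^{-3}$. All the $\rho$-meson masses of \cite{PLS} with $Q\ge0.04$ exceed (\ref{main}).

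We next compute the shifts themselves. To first order in $X,Y,S$, (\ref{red}) gives $u/y=1+S\xi^6/24$, $h=1-4X\xi^4+\frac23Y\xi^6$ and $\ln(z/y)=X\xi^4/2-Y\xi^6/18$. Together with the scalar equation $z\partial_z(ab^3\dot\phi)+3ab^3\phi=0$, this yields
\begin{equation}
\begin{gathered}
F=1-3X\xi^4+\Big(\frac{5Y}9-\frac S{12}\Big)\xi^6,\qquad
G=1+X\xi^4-\Big(\frac Y9+\frac S{12}\Big)\xi^6,\\
\phi=\sigma z^3\Big[1+\Big(\frac S{16}-\frac Y{24}\Big)\xi^6\Big],
\end{gathered}
\label{pert}
\end{equation}
in agreement with the boundary expansion of \cite{PLS}. At this order, causality ($h\le1$) means $X\ge Y/6$ and admissibility means $X\ge Y/4$. Varying $\mathcal Q$ at the AdS eigenfunction, we get
\begin{equation}
\delta\ln m_n^2=-X(\alpha_4+2\beta_4)+Y\big(\tfrac29\alpha_6+\tfrac13\beta_6\big)-\tfrac1{12}S\alpha_6,
\end{equation}
that is,
\begin{equation}
m_n=\frac{j_n}{\zi}\left[1-\Big(\frac3{10}+\frac{16\alpha_2}{5j_n^2}\Big)X
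+\Big(\frac5{126}+\frac{6\alpha_4}{7j_n^2}\Big)Y-\frac{\alpha_6}{24}S\right].
\label{mn}
\end{equation}
For the $\rho$-meson the bracket is $1-0.42066X+0.05144Y-0.001543S$. If $X\ge Y/6$, the sum of the $X$ and $Y$ terms is at most
\begin{equation}
-\left[\frac{13}{1260}+\frac1{j_n^2}\Big(\frac{8\alpha_2}{15}-\frac{6\alpha_4}{7}\Big)\right]Y .
\end{equation}
This is negative for all $n$, because $\alpha_2>0.218$, $\alpha_4<1/5$ and $j_n^2>5.78$. So at first order and fixed $\sigma$, causality alone forces all vector masses to drop. Table \ref{tab} compares (\ref{mn}) with \cite{PLS}.

\begin{table}[h!]
\centering
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{$m_\rho$ (GeV)}&\multicolumn{3}{c|}{$r_*$ (GeV$^{-1}$)}\\
$Q$ (GeV$^3$)&Ref.~\cite{PLS}&$X=0$&$X=Y/4$&Ref.~\cite{PLS}&$X=0$&$X=Y/4$\\
\hline\hline
0.00&0.77581&0.77581&0.77581&2.2217&2.2217&2.2217\\
0.05&0.77643&0.77643&0.77517&2.2234&2.2235&2.2205\\
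0.10&0.77829&0.77828&0.77326&2.2285&2.2284&2.2166\\
\hline
\end{tabular}
\caption{The $\rho$-meson mass (\ref{mn}) and the dissociation length (\ref{rstar}) for $m_q=0$. The choice $X=0$ is that of \cite{PLS}. The choice $X=Y/4$ is the smallest admissible one, and a larger $X$ lowers both quantities further.}
\label{tab}
\end{table}

We turn to the pion, which is an exact Goldstone boson for $m_q=0$ and $\sigma\neq0$. For a slowly varying phase $\pi(x)$, the axial field at lowest order in derivatives is $a_0=(1-\psi_t)\partial_0\pi$, $a_i=(1-\psi_s)\partial_i\pi$. The effective Lagrangian is $\frac12f_t^2(\partial_0\pi)^2-\frac12f_s^2(\nabla\pi)^2$, where $\psi_t(z)$ and $\psi_s(z)$ are the minimizers in
\begin{equation}
f_t^2=\min_{\psi(0)=1}\int_0^{\zi}e[\psi]\,dz,\qquad
f_s^2=\min_{\psi(0)=1}\int_0^{\zi}h\,e[\psi]\,dz,\qquad
e[\psi]=\frac{G}{z\sqrt h}\Big(\frac{\psi'^2}{g^2}+\frac{\phi^2\psi^2}{z^2}\Big).
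\label{ftfs}
\end{equation}
On shell these reduce to the usual $f^2=-\psi'/(g^2z)|_{z=0}$. The pion velocity is $v_\pi=f_s/f_t$ \cite{PT}, and the decay constant computed in \cite{PLS} is $f_s$. The two integrands differ only by the factor $h$. Using each minimizer as a trial function for the other problem, we get for $Q\neq0$, to all orders,
\begin{equation}
h(\zi)<v_\pi^2<1\quad\text{(admissible)},\qquad\qquad v_\pi^2>1\quad(M\le0).
\label{vel}
\end{equation}
The argument holds for any profile $\phi\not\equiv0$. It therefore disagrees with the value $f_s<f_t$ reported on tcAdS in \cite{Jo}.

The first-order shifts are again explicit. Let $\lambda=g\sigma\zi^3$ and now $w=\xi^2$. In AdS the minimizer obeys $\partial_w^2\psi=\frac14\lambda^2w\psi$. The quantities $\cE=g^2f_\pi^2\zi^2=-2\partial_w\psi(0)$ and $\psi_1=\psi(\zi)$ are known \cite{DP,GR}:
\begin{equation}
\cE=\frac{6\Gamma(\frac23)}{\Gamma(\frac13)}\Big(\frac\lambda6\Big)^{2/3}\frac{I_{2/3}(\lambda/3)}{I_{-2/3}(\lambda/3)},\qquad
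\frac1{\psi_1}=\Gamma(\tfrac13)\Big(\frac\lambda6\Big)^{2/3}I_{-2/3}(\lambda/3).
\label{cE}
\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $e\,dz/f_\pi^2=\partial_w^2(\psi^2)\,dw/\cE$, and let $N_k=\int_0^1w^k\psi^2dw$. We integrate $\partial_w^3(\psi^2)=\lambda^2w\,\partial_w(\psi^2)+\frac12\lambda^2\psi^2$ against $1$, $w$ and $w^4$, and find
\begin{equation}
N_0=\psi_1^2+\frac{\cE^2}{\lambda^2},\qquad
N_1=\frac{\psi_1^2}{3}+\frac{2\cE}{3\lambda^2},\qquad
9\lambda^2N_4=(\lambda^2-24)\psi_1^2+48N_1 .
\end{equation}
Since $\cE\langle w^k\rangle=k(k-1)N_{k-2}-k\psi_1^2$ for $k\ge2$, it follows that
\begin{equation}
\langle\xi^4\rangle=\frac{2\cE}{\lambda^2},\qquad
\langle\xi^6\rangle=\frac4{\lambda^2}-\frac{\psi_1^2}{\cE},\qquad
D\equiv\frac{\lambda^2N_4}{2\cE}=\frac{\lambda^2\psi_1^2}{18\,\cE}+\frac49\langle\xi^6\rangle .
\end{equation}
Inserting (\ref{pert}) in (\ref{ftfs}) then gives
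\begin{align}
v_\pi^2-1&=-4\langle\xi^4\rangle X+\tfrac23\langle\xi^6\rangle Y=-0.758X+0.0810Y,\label{v1}\\
\delta\ln f_t^2&=3\langle\xi^4\rangle X-\Big(\frac{4\langle\xi^6\rangle}9+\frac D{12}\Big)Y+\Big(\frac D8-\frac{\langle\xi^6\rangle}{12}\Big)S
=0.569X-0.0615Y+0.0011S.\label{ft1}
\end{align}
The numbers are for $\sigma=\sigma_0$, where $\lambda=5.253$, $\cE=2.616$ and $\psi_1=0.2477$. With (\ref{euler}), the term linear in the density is $v_\pi^2=1-\kappa^2\mu n_qf_\pi^2/\sigma^2$.

\subsection{Binding energy of heavy quarkonium}

With unit string tension, the binding energy of a heavy pair at distance $r$ is \cite{PLS}
\begin{equation}
E(r)=\int\frac{\sqrt{F\,(G\,dx^2+dz^2)}}{z^2}-2\int_0^{\zi}\frac{\sqrt F}{z^2}\,dz ,
\end{equation}
where the first integral is along the extremal string. The dissociation length $r_*$ is defined by $E(r_*)=2m_q$.

Let $T_p=\int_0^1t^p(1-t^4)^{-1/2}dt$. These beta functions satisfy
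\begin{equation}
T_2\equiv k=\frac{\sqrt2\,\pi^{3/2}}{\Gamma(\frac14)^2}=0.59907,\qquad T_0=\frac{\pi}{4k},\qquad T_{p+4}=\frac{p+1}{p+3}T_p .
\end{equation}
In AdS the string turns at $z_0=r/(2k)$ and $E=2/\zi-4k^2/r$ \cite{Wilson}, so $r_*=2k^2\zi$ for $m_q=0$.

Because the string is extremal, its change of shape does not contribute to $\delta E$ at fixed $r$. Along the AdS string $dx^2/(dx^2+dz^2)=z^4/z_0^4$. A perturbation $\delta F=F_p\xi^p$, $\delta G=G_p\xi^p$ therefore gives
\begin{equation}
\zi\,\delta E=\Big(\frac{z_0}{\zi}\Big)^{p-1}\big(F_pT_{p-2}+G_pT_{p+2}\big)-\frac{F_p}{p-1},\qquad
\frac{\delta r_*}{r_*}=-\frac{r_*\,\delta E}{4k^2}.
\label{dE}
\end{equation}
With (\ref{pert}) and $z_0=k\zi$ we obtain
\begin{align}
\frac{r_*}{2k^2\zi}&=1-\Big(\frac12-\frac{6k^4}{5}\Big)X+\Big(\frac1{18}-\frac{5\pi k^4}{252}\Big)Y-\Big(\frac1{120}-\frac{\pi k^4}{168}\Big)S\nonumber\\
&=1-0.34544X+0.04753Y-0.005925S .
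\label{rstar}
\end{align}
At $X=0$ this reproduces the growth found in \cite{PLS}, as Table \ref{tab} shows. The medium shortens $r_*$ as soon as $X>0.138\,Y$, which holds on every causal background.

The decrease of $\sigma$ acts in the opposite direction, but weakly. For the parameters (\ref{par}) and $X=Y/4$, the relative changes from the vacuum are $2.1\times10^{-4}Q-0.33Q^2$ for $m_\rho$ and $7.9\times10^{-4}Q-0.24Q^2$ for $r_*$. Both are negative for $Q>0.004$, and hence at every nonzero density tabulated in \cite{PLS}.

\section{Mesons away from the chiral limit}

\subsection{Light meson spectra}

The bounds (\ref{main}) and (\ref{main1}) hold unchanged for $m_q\ne0$. At first order in $\kappa^2$, $F$ and $G$ both acquire the extra terms $-\kappa^2(m_q^2z^2/12+m_q\sigma z^4/8)$ \cite{PLS}. These add $-\kappa^2(\alpha_2m_q^2\zi^2/24+\alpha_4m_q\sigma\zi^4/16)$ to the bracket in (\ref{mn}).

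We now show that an admissible medium also lowers the other two towers. We work to first order in $X$ and $Y$ at fixed $m_q,\sigma>0$, and neglect their products with the scalar backreaction. The scalar equation gives
\begin{equation}
\phi=m_qz\Big(1-\frac{Y\xi^6}{36}\Big)+\sigma z^3\Big(1-\frac{Y\xi^6}{24}\Big).
\end{equation}
Thus $\delta\ln\phi=-\eta$ with $Y\xi^6/36\le\eta\le Y\xi^6/24$. For $X\ge Y/4>0$ we have $\delta\ln\sqrt{FG}=-X\xi^4+\frac29Y\xi^6<0$ and $\delta\ln\sqrt{G/F}=2X\xi^4-\frac13Y\xi^6>0$. Both coefficients on the left of (\ref{SL}) decrease and the weight on the right increases, so every axial-vector mass drops. A decrease of $\sigma$ reduces $\phi^2$ and lowers these masses further.

The pseudoscalar equations of \cite{PLS} can be written as
\begin{equation}
\Big(\frac{\chi'}{U}\Big)'+\frac{g^2}{K}(\pi-\chi)=0,\qquad
m^2\chi'=\frac{g^2F\phi^2}{z^2}\pi',\qquad
U=\frac{z\sqrt h}{G},\qquad K=\frac{z^2U}{\phi^2},
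\end{equation}
with $\pi(0)=\chi(0)=\chi'(\zi)=0$. In terms of $\Pi=\chi'/U$ they become
\begin{equation}
-(K\Pi')'+g^2U\Pi=m^2\frac KF\,\Pi,\qquad K\Pi'|_{z=0}=0,\qquad \Pi(\zi)=0 .
\label{pion}
\end{equation}
Here $\delta\ln U=-3X\xi^4+\frac49Y\xi^6$, and
\begin{equation}
\delta\ln K=\delta\ln U+2\eta\le\delta\ln U+\frac{Y\xi^6}{12},\qquad
-\delta\ln\frac KF=\frac{Y\xi^6}{9}-2\eta\le\theta\equiv\frac{Y\xi^6}{18}.
\end{equation}
To control the change of the weight, multiply the unperturbed equation (\ref{pion}) by $\theta\Pi$ and integrate:
\begin{equation}
m^2\int\theta\frac KF\Pi^2dz=\int\theta\,(K\Pi'^2+g^2U\Pi^2)\,dz-\frac12\int(\theta'K)'\Pi^2dz .
\end{equation}
The last integral is nonnegative, because $\theta'K\propto z^2/(\sigma+m_q/z^2)^2$ is increasing. First-order perturbation theory therefore gives
\begin{equation}
\delta m^2\int\frac KF\Pi^2dz\le\int\Big(-3X\xi^4+\frac7{12}Y\xi^6\Big)(K\Pi'^2+g^2U\Pi^2)\,dz<0
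\end{equation}
for $X\ge Y/4>0$. At this order, then, \emph{every vector, axial-vector and pseudoscalar level drops in an admissible medium at fixed $\sigma$.}

For the lightest pion we can include the change of $\sigma$. As $m_q\to0$, the weight $K/F$ concentrates at $z\sim\sqrt{m_q/\sigma}$, and its integral tends to $\int_0^\infty z\,dz/(m_q+\sigma z^2)^2=1/(2m_q\sigma)$. The lowest mode tends to the chiral-limit solution $\Pi=-\psi_t'/(g^2f_t^2U)$, for which $\Pi(0)=1$ and $K\Pi'=-\psi_t/f_t^2$. Hence $\int(K\Pi'^2+g^2U\Pi^2)dz=1/f_t^2$, and to leading order in $m_q$
\begin{equation}
f_t^2m_\pi^2=2m_q\sigma .
\label{gor}
\end{equation}
This is the known in-medium Gell-Mann--Oakes--Renner relation \cite{TW,PT}, obtained by the method of \cite{EKSS}; see \cite{Cao} for finite temperature. Combined with section 3, it explains two numerical findings of \cite{PLS}.

The first is the growing deviation from that relation. The ratio tested in \cite{PLS} is $f_s^2m_\pi^2/(2m_q\sigma)$, which by (\ref{gor}) is $v_\pi^2$. At $X=0$, (\ref{v1}) gives $1+0.50\,Q^2$. The rows $Q=0,\,0.05,\,0.1$ of Table 3 of \cite{PLS}, normalized to $Q=0$, give a quadratic coefficient $0.53$. The quadratic growth of the deviation is thus the superluminal pion velocity.

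The second is the minimum of the pion mass. Let $d=\ln(\sigma/\sigma_0)$. From (\ref{ftfs}), $\partial\ln\cE/\partial\ln\lambda=\lambda^2N_1/\cE$. By (\ref{cE}) this equals $0.8824$ at $\sigma_0$, and its derivative with respect to $\ln\lambda$ is $-0.583$. Then (\ref{ft1}) and (\ref{gor}) give
\begin{equation}
\ln\frac{m_\pi}{m_\pi^{\rm vac}}\simeq0.0588\,d+0.146\,d^2-0.284X+0.0307Y-0.0006\,\delta S .
\end{equation}
For the parameters (\ref{par}), to order $Q^2$,
\begin{equation}
\ln\frac{m_\pi}{m_\pi^{\rm vac}}\simeq
\begin{cases}
-0.0205\,Q+0.203\,Q^2,& X=0,\\
-0.0205\,Q-0.234\,Q^2,& X=Y/4 .
\end{cases}
\end{equation}
The first line has its minimum at $Q\simeq0.050$, where the minimum of \cite{PLS} lies. There it was attributed to a competition between the quark mass and the condensate. Its position is in fact independent of $m_q$ at leading order, and it results mainly from the $Y$ term. With the admissible value of $X$ the quadratic term changes sign and this minimum disappears.

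\subsection{Binding energy of heavy quarkonium}

Let $\nu=1-m_q\zi$. The condition $E=2m_q$ gives $r_*=2k^2\zi/\nu$ and $z_0=k\zi/\nu$ in AdS, provided $\nu>k$ so that the string does not reach the wall. By (\ref{dE}), the shift due to the medium is
\begin{equation}
\frac{\delta r_*}{r_*}=-\frac1\nu\Big(\frac12-\frac{6k^4}{5\nu^3}\Big)X+\frac1\nu\Big(\frac1{18}-\frac{5\pi k^4}{252\,\nu^5}\Big)Y .
\end{equation}
For $m_q=2.383\,\mathrm{MeV}$, the factor $1/\nu$ lengthens $r_*$ by $0.0165\,\mathrm{GeV}^{-1}$, which is the offset between Tables 2 and 4 of \cite{PLS}. The shift is $-0.3445X+0.0476Y$, again negative on every causal charged background.

\section{Discussion}

We have analyzed the backreacted hard wall model at finite density without setting the mass parameter to zero. That parameter is the enthalpy of the medium. If it is omitted, the wall violates the null energy condition, and both bulk signals and massless pions travel faster than light. If the wall obeys the null energy condition, the metric satisfies (\ref{ineq}) and every vector meson is lighter than in pure AdS. These statements hold to all orders in the backreaction. The scalar enters the proof of (\ref{ineq}) only through (\ref{uy}), so the mass bounds also hold for other scalar potentials and for several minimally coupled neutral scalars with the same metric asymptotics.

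The results on the axial-vector and pseudoscalar masses and on the dissociation length are of first order in the backreaction. So is the statement that causality alone lowers the vector masses. At $M=0$ the first-order formulas match the $\rho$-meson masses and dissociation lengths of \cite{PLS} in Table \ref{tab} to one unit in the last digit, and they locate the minimum of the pion mass. On admissible backgrounds the $a_1$-meson mass still decreases, the trends of $m_\rho$ and $r_*$ are reversed, and that minimum is absent.

The hard wall model does not determine the position of the wall. The acausality of $M=0$ and the inequalities (\ref{ineq}), (\ref{main}) and (\ref{vel}) hold for any position, but reading (\ref{main}) as a drop from the vacuum assumes that $\zi$ does not change with the density. The tcAdS literature \cite{LPSin,Jo} holds $y_{IR}$ fixed instead. In that coordinate
\begin{equation}
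\mathcal Q[v]=\int\frac{hy}{u^2}(\partial_yv)^2dy\bigg/\int\frac{v^2}{hy}\,dy ,
\end{equation}
so $h\le1$ and (\ref{uy}) give $m_n\le j_n/y_{IR}$ to all orders. A rise of the vector masses above their AdS values is therefore excluded in both conventions. A wall that moves with the density would add a further shift, whose calculation requires a mechanism that stabilizes the wall.

\end{document}
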